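\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket}
\newtheorem{result}{Result}
\newcommand{\tr}{{\rm tr}}

\title{The gauge-irreducible entanglement of quantum light and matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much light-matter entanglement can be removed by a change of gauge, allowing arbitrary nonlinear gauge functions. We prove that a non-zero amount remains in every bound eigenstate of $N$ spinless charges coupled to any finite number $M>3N$ of modes, at every non-zero coupling strength. Within the dipole approximation, the ground state of a one-dimensional or centrally bound dipole can be disentangled if and only if the binding is harmonic. At weak coupling the irreducible entanglement is of fourth order. We give its coefficient and show that it is positive for hydrogen in free space. Interatomic entanglement behaves oppositely: it can be made arbitrarily small, but has a gauge-invariant upper bound that is attained to leading order at weak coupling.
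\end{abstract}

\section{Introduction}

To call a quantum state entangled one must first say what the parts of the system are, and different sets of observables supply different answers \cite{zanardi}. In quantum electrodynamics (QED) each gauge supplies its own definition of atoms and photons \cite{rmp}. A relative quantity may nevertheless have absolute limits. The energy of a massive particle depends on the inertial frame and can be made as large as one likes, but no frame brings it below the rest energy. One may ask whether light-matter entanglement has an analogous remainder.

Stokes, Riley, and Nazir \cite{srn} showed that light-matter and interatomic entanglement vary strongly along a one-parameter family of gauges joining the Coulomb and dipole gauges. They treated one and two dipoles coupled to a single mode, using numerics and two-level perturbation theory. In the latter, ground state light-matter entanglement disappears in the Jaynes-Cummings (JC) gauge \cite{drummond,baxter,jc}. Arwas, Manucharyan, and Ciuti \cite{arwas} observed numerically that for an untruncated double well the minimum along the family is not zero. More recently, Dutta and Kollar \cite{dutta} found the exact minimum of the photon number along such a family, and proved it positive for the Rabi and Dicke models. A positive photon number does not imply entanglement, however, since a product state can contain photons. Moreover, these families are a small subset of all gauges.

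Here we optimise over all gauges, without truncating the material system. In Sec.~\ref{range} we identify the optimal gauge and the entanglement that remains in it. Our main result, in Sec.~\ref{main}, is that this remainder is strictly positive in every bound eigenstate of $N$ charges coupled to $M>3N$ modes. It requires neither perturbation theory nor the electric dipole approximation (EDA). Within the EDA we show that only a potential with an exactly harmonic direction can allow the ground state to be disentangled. In Sec.~\ref{weak} we calculate the remainder at weak coupling, including for a continuum of modes.

In Sec.~\ref{toy} we return to the models of Ref.~\cite{srn}. For an anharmonic dipole every gauge in the usual family leaves entanglement of second order in the coupling, whereas the true minimum is of fourth order. We also find the limits of interatomic entanglement. Sec.~\ref{conc} gives our conclusions. Units are chosen such that $\hbar=c=\epsilon_0=1$.

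\section{Limits to the relativity of light and matter}

\subsection{Charges, modes, and arbitrary gauges}\label{setup}

Consider $N$ spinless charges $qz_i\neq 0$ with masses $m_i$. We collect their mass-weighted positions $\sqrt{m_i}\,{\bf r}_i$ into $x\in\mathbb R^n$, where $n=3N$ (or $n=N$ for one-dimensional dipoles). The transverse potential is ${\bf A}_{\rm T}({\bf r})=\sum_{k=1}^M A_k{\bf f}_k({\bf r})$, with real mode functions and frequencies $\omega_k>0$. Specifying $A\in\mathbb R^M$ amounts to specifying the magnetic field. The Coulomb gauge Hamiltonian acts on wavefunctions $\psi(x,A)$ as
\begin{align}\label{H}
H={1\over2}\Big|p-q\sum_kA_kF_k(x)\Big|^2+V(x)+{1\over2}\sum_k\left(\Pi_k^2+\omega_k^2A_k^2\right).
\end{align}
Here $p=-i\nabla$, $\Pi_k=-i\partial/\partial A_k$, and $F_k(x)\in\mathbb R^n$ has components $z_i{\bf f}_k({\bf r}_i)/\sqrt{m_i}$. Without a subscript, $\nabla$ and $\Delta$ refer to $x$. In the EDA the $F_k$ are constant.

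We assume that the $F_k$ are smooth, bounded, and divergence-free. We assume that $V$ is real, locally integrable, and smooth on an open set $X$ of full measure, and that its negative part has form bound zero relative to $p^2$. This covers Coulomb potentials and polynomials that are bounded below. The operator $H$ is defined by its quadratic form. The number $M$ is arbitrary but finite, except in Sec.~\ref{hyd}.

A change of gauge adds to ${\bf A}_{\rm T}$ the gradient of a function $\lambda({\bf r},A)$, and multiplies $\psi$ by a phase factor with phase $\sum_iqz_i\lambda({\bf r}_i,A)$. We therefore define the state in the gauge $\chi$ by
\begin{align}\label{gauge}
\psi_\chi(x,A)=e^{-i\chi(x,A)}\psi(x,A),
\end{align}
where $\chi$ is any real measurable function. The multipolar gauge and the gauges of Refs.~\cite{srn,arwas} have $\chi$ linear in $A$. For several charges Eq.~(\ref{gauge}) also admits phases that are not sums over the charges, which only strengthens a lower bound.

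The transformations (\ref{gauge}) are precisely the unitaries that commute with the positions and the magnetic field. Transformations that displace the charges, such as that of Ref.~\cite{ashida}, are not changes of gauge in this sense.

\subsection{The range of light-matter entanglement}\label{range}

\subsubsection{The minimal gauge}

Let $\psi$ be any unit vector and let $\rho_\chi=\tr_{\rm ph}\ket{\psi_\chi}\bra{\psi_\chi}$. We denote the largest eigenvalue of $\rho_\chi$ by $\Lambda_\chi$ and its von Neumann entropy by $S(\chi)$. Its R\'enyi entropies are $S_s(\chi)=(1-s)^{-1}\ln\tr\rho_\chi^s$. For integer $s\geq2$,
\begin{align}
\tr\rho_\chi^s&=\int\prod_{i=1}^s dx^{(i)}dA^{(i)}\,\psi_\chi(x^{(i)},A^{(i)})\,\psi_\chi(x^{(i+1)},A^{(i)})^*,\qquad x^{(s+1)}=x^{(1)},\\
\Lambda_\chi&=\max_{\|f\|=\|g\|=1}\Big|\int dx\,dA\,f(x)g(A)\psi_\chi(x,A)\Big|^2.
\end{align}
Neither expression decreases when every factor is replaced by its modulus. This comparison is familiar from work on the sign structure of many-body states \cite{grover}. Its use here is that $|\psi_\chi|=|\psi|$ is gauge-invariant, and is itself the wavefunction in the gauge $\theta=\arg\psi$. We call $\theta$ the {\em minimal gauge}, and we define the {\em irreducible entanglement} as
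\begin{align}\label{E}
{\cal E}:=\min_\chi\,(1-\Lambda_\chi)=1-\Lambda_\theta .
\end{align}
It equals the squared distance from $|\psi|$ to the set of unnormalised product vectors. Any measurable phase is an almost everywhere limit of smooth ones, so the infimum over smooth $\chi$ is also ${\cal E}$.

In every gauge $S(\chi)\geq-\ln\Lambda_\chi\geq{\cal E}$. The mean photon number is likewise at least ${\cal E}$, because the vacuum population cannot exceed $\Lambda_\chi$. In addition, the annihilation operator $a_k=(\omega_kA_k+\partial/\partial A_k)/\sqrt{2\omega_k}$ satisfies
\begin{align}\label{diam}
a_k|\psi|={\rm Re}\left(e^{-i\arg\psi_\chi}a_k\psi_\chi\right)
\end{align}
almost everywhere, whenever $\|a_k\psi_\chi\|$ is finite. The minimal gauge therefore minimises the population of every mode.

\subsubsection{Dephasing gauges}\label{deph}

To reach the opposite extreme, partition $\mathbb R^n$ into finitely many cells with position projectors $P_j$, and let $\chi=\tau jA_1$ on the $j$'th cell. Writing $\psi_A=\psi(\cdot,A)$ we have
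\begin{align}
P_j\rho_\chi P_l=\int dA\,e^{-i\tau(j-l)A_1}P_j\ket{\psi_A}\bra{\psi_A}P_l .
\end{align}
The integrand is integrable in trace norm, so the Riemann-Lebesgue lemma gives, in that norm,
\begin{align}\label{pinch}
\lim_{\tau\to\infty}\rho_\chi=\sum_jP_j\rho_0P_j .
\end{align}
The largest eigenvalue of the limit is at most $\max_j\tr(P_j\rho_0)$, which can be made arbitrarily small by slicing a single coordinate finely. All of the entropies are therefore unbounded above. Since $S_s(\theta+t[\chi-\theta])$ is continuous in $t$, we obtain the following.

\begin{result}\label{r1}
For every pure state and integer $s\geq2$, the values taken by $S_s$ over all gauges are exactly $[S_s(\theta),\infty)$. The von Neumann entropy and the mean photon number are at least ${\cal E}$ in every gauge. Moreover, ${\cal E}=0$ if and only if $|\psi(x,A)|=f(x)g(A)$, that is, if and only if the positions of the charges are statistically independent of the magnetic field.
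\end{result}

\subsection{The inseparability of atoms and photons}\label{main}

Result \ref{r1} leaves open whether ${\cal E}$ vanishes in the stationary states of QED. Interaction alone does not prevent this, and we will see that ${\cal E}=0$ at all couplings in the ground state of the Rabi model. We now let $\psi$ be any normalised eigenvector of $H$, with energy $E$, and derive the consequences of supposing that ${\cal E}=0$.

\subsubsection{Electric field fluctuations and analyticity}

Write $\psi(x,A)=(2\pi)^{-M/2}\int d\Pi\,e^{iA\cdot\Pi}\Psi(x,\Pi)$. On $\Psi$ the Hamiltonian acts as
\begin{align}\label{HPi}
H=-{1\over2}\sum_{j=1}^nD_j^2-{1\over2}\sum_k\omega_k^2\partial_{\Pi_k}^2+V+{1\over2}|\Pi|^2,\qquad D_j=\partial_{x_j}+q\sum_kF_{kj}\partial_{\Pi_k}.
\end{align}
This is a uniformly elliptic operator with real coefficients. Its derivative terms dominate a positive multiple of $p^2$, so $H\geq|\Pi|^2/2-C_0$ for some constant $C_0$.

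We use Agmon's method of exponential weights \cite{agmon}. For a bounded Lipschitz function $u(\Pi)$, testing the eigenvalue equation against $e^{2u}\Psi$ gives
\begin{align}
\braket{e^u\Psi|(H-E)|e^u\Psi}&={1\over2}\int\Big[\sum_j(D_ju)^2+\sum_k\omega_k^2(\partial_{\Pi_k}u)^2\Big]e^{2u}|\Psi|^2\nonumber\\&\leq C_1\int|\nabla_\Pi u|^2e^{2u}|\Psi|^2 .
\end{align}
Choose $u=\delta\min(|\Pi|^2,\tau)$ with $\delta>0$ and $16C_1\delta^2\leq1$. Then $\int(|\Pi|^2/4-C_0-E)e^{2u}|\Psi|^2\leq0$. The bracket exceeds $1$ outside a fixed ball, so $\|e^u\Psi\|$ is bounded uniformly in $\tau$. Hence $e^{\delta|\Pi|^2}\Psi$ is square-integrable.

We next apply interior elliptic estimates on balls of fixed radius. Their constants grow at most polynomially with $\Pi$, because $\Pi$ enters the coefficients only through $|\Pi|^2/2$. It follows that $\Psi$ and each of its derivatives are $O(e^{-\delta|\Pi|^2/2})$, locally uniformly for $x\in X$. Thus $\psi$ is smooth in $x\in X$ and entire in $A\in\mathbb C^M$, with
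\begin{align}\label{growth}
|\psi(x,A)|\leq C(x)\,e^{|{\rm Im}A|^2/(2\delta)} .
\end{align}
Every complex translate $\psi(x,\cdot+z)$ is a Schwartz function on $\mathbb R^M$.

\subsubsection{Recovering the phase}

The modulus of an entire function on the real axis fixes its zeros up to complex conjugation, as is well known in the theory of phase retrieval \cite{walther}. We combine this fact with continuity in $x$.

Suppose that ${\cal E}=0$. Choose a real $A_0$ and a connected open set $B\subset X$ on which $\psi(x,A_0)\neq0$, and fix $x_0\in B$. By Result \ref{r1} and continuity, the functions $y_x(A)=\psi(x,A)/\psi(x,A_0)$ with $x\in B$ all have the same modulus for real $A$.

For a real vector $e$, let $Y_x(t)=y_x(A_0+te)$. The entire function $Y_x(t)Y_x(t^*)^*$ is independent of $x$ for real $t$, and hence for all $t$. It equals $1$ at $t=0$, so the zeros of all the $Y_x$ lie in one discrete set. By the argument principle, the multiplicity of each point of this set as a zero of $Y_x$ is a continuous integer-valued function of $x$. It is therefore constant on $B$.

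Thus $Y_x$ and $Y_{x_0}$ have the same zeros, and by Eq.~(\ref{growth}) both have order at most two. Hadamard's factorisation theorem implies that their ratio is the exponential of a polynomial of degree at most two. This holds for every real $e$, so the Taylor series of $\ln(y_x/y_{x_0})$ about $A_0$ ends at second order. It is imaginary for real $A$ because the moduli agree. We conclude that on $B$
\begin{align}\label{form}
\psi(x,A)=h(x)\,e^{i[\beta(x)\cdot A+A\cdot c(x)A]}\,\psi(x_0,A),
\end{align}
where $h$ has no zeros, $\beta$ is a real vector, and $c$ is a real symmetric matrix with $c(x_0)=0$. These functions are smooth, being determined by $\psi$ and its $A$-derivatives at $A_0$.

\subsubsection{Constraints from the Schr\"odinger equation}

On a function of the form (\ref{form}) the material kinetic energy acts as multiplication by a polynomial in $A$. Define
\begin{align}
K_k=\nabla\beta_k-qF_k,\qquad \nu=\sum_kA_kK_k+\sum_{k,l}A_kA_l\nabla c_{kl}.
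\end{align}
For each fixed $x\in B$ the eigenvalue equation then reads
\begin{align}
\Delta_A\psi(x,A)&={\cal P}_x(A)\,\psi(x,A),\label{fibre}\\
{\cal P}_x(A)&=|\nu|^2+\sum_k\omega_k^2A_k^2-i\nabla\cdot\nu-2i\,\nu\cdot{\nabla h\over h}-{\Delta h\over h}+2(V-E).\label{P}
\end{align}

We first show that $c=0$. Suppose that $\nabla c\neq0$ at some $x\in B$. The quartic part of ${\cal P}_x$ is $\sum_j(A\cdot\partial_{x_j}c\,A)^2$, which is positive on a dense set of real unit vectors $e$. For such an $e$ there are $\mu,\ell>0$ such that, for all large real $|t|$, we have $2{\rm Re}\,{\cal P}_x\geq\mu^2t^4$ on the cube with centre $te$ and half-side $\ell|t|$. On this cube Eq.~(\ref{fibre}) gives $\Delta_A|\psi|^2\geq\mu^2t^4|\psi|^2$. The function
\begin{align}
C(x)^2\sum_k{\cosh[\mu t^2(A_k-te_k)]\over\cosh(\mu\ell|t|^3)}
\end{align}
satisfies the corresponding equality, and by Eq.~(\ref{growth}) it dominates $|\psi|^2$ on the faces of the cube. The maximum principle yields
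\begin{align}
|\psi(x,te)|^2\leq{MC(x)^2\over\cosh(\mu\ell|t|^3)} .
\end{align}
Now $t\mapsto\psi(x,te)$ is, up to a constant, the Fourier transform in $s$ of the integral of $\Psi(x,\cdot)$ over the plane $\Pi\cdot e=s$. That integral is bounded by a Gaussian in $s$. Hardy's theorem \cite{hardy} states that a function bounded by a Gaussian is zero if its Fourier transform decays faster than every Gaussian. Hence $\psi(x,\cdot)$ vanishes on a dense set of lines, contradicting $\psi(x,A_0)\neq0$. It follows that $c=c(x_0)=0$ on $B$.

The polynomial ${\cal P}_x$ is now of second degree. Its quadratic part is $A\cdot\Xi(x)^2A$, where the positive matrix $\Xi$ is defined by
\begin{align}
[\Xi(x)^2]_{kl}=\omega_k^2\delta_{kl}+K_k(x)\cdot K_l(x).
\end{align}
A complex translation of $A$ removes the linear part. The translated $\psi(x,\cdot)$ is a non-zero Schwartz function, so by Eq.~(\ref{fibre}) it is an eigenfunction of the oscillator $-\Delta_A+A\cdot\Xi^2A$. It is therefore a polynomial multiplied by $e^{-A\cdot\Xi A/2}$. Consequently, for almost every $e$,
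\begin{align}
\lim_{t\to\infty}t^{-2}\ln|\psi(x,te)|=-{1\over2}\,e\cdot\Xi(x)e .
\end{align}
The left-hand side is independent of $x$ by Eq.~(\ref{form}). We have shown that ${\cal E}=0$ requires
\begin{align}\label{gram}
K_k(x)\cdot K_l(x)=\text{constant on }B,\quad\text{for all }k,l.
\end{align}
Physically, the matrix $K_k\cdot K_l$ is the diamagnetic term left in the gauge $\beta\cdot A$. It squeezes the field, and unless the squeezing is independent of $x$ the magnetic fluctuations carry information about where the charges are.

\subsubsection{Beyond the dipole approximation}\label{beyond}

Suppose that the magnetic mode functions $\nabla_{\bf r}\times{\bf f}_k$ are real-analytic and linearly independent, as is the case for standing plane waves. The matrix in Eq.~(\ref{gram}) is the Gram matrix of $M$ vectors in $\mathbb R^{3N}$. If $M>3N$ it has a real null vector $u\neq0$, which can be chosen independent of $x$ because the matrix is constant. Then $\sum_ku_kK_k=0$, that is,
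\begin{align}\label{grad}
q\sum_ku_kF_k=\nabla(u\cdot\beta)\quad\text{on }B.
\end{align}
Taking the curl with respect to ${\bf r}_1$ shows that $\sum_ku_k\nabla_{\bf r}\times{\bf f}_k$ vanishes on an open set. By analyticity it vanishes everywhere, so $u=0$, which is a contradiction.

\begin{result}\label{r2}
Let $N$ charges couple to $M>3N$ modes whose magnetic fields are real-analytic and linearly independent. For every $q\neq0$ and every potential allowed in Sec.~\ref{setup}, every normalisable eigenvector of $H$ has ${\cal E}>0$. Its light-matter entanglement is bounded away from zero uniformly over all gauges.
\end{result}

For one electron, four modes suffice. The result includes excited states and arbitrary superpositions within a degenerate level, whatever their permutation symmetry.

\subsubsection{Within the dipole approximation}

In the EDA each $F_k$ is a gradient, so Eq.~(\ref{grad}) gives no contradiction. Let the $qF_k$ be constant and not all zero, let $V$ be smooth on $\mathbb R^n$, and let $\psi$ be a ground state with ${\cal E}=0$. By Eq.~(\ref{HPi}) and the strong maximum principle, $\Psi$ is strictly positive up to a constant phase, which we remove. Thus $\psi(x,0)>0$ everywhere, and we may take $A_0=0$, $B=\mathbb R^n$, and $h>0$.

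Each $K_k$ is the gradient of $\zeta=\beta_k-qF_k\cdot x$, and $|\nabla\zeta|$ is constant by Eq.~(\ref{gram}). A standard argument shows that $\zeta$ is affine. Differentiating $|\nabla\zeta|^2$ once shows that the integral curves of $\nabla\zeta$ are complete straight lines. Differentiating again shows that the Hessian $Z$ of $\zeta$ obeys $\dot Z=-Z^2$ along them. A non-zero eigenvalue of $Z$ would diverge at a finite positive or negative time, so $Z=0$. Hence $\beta$ is affine and the $K_k$ are constant.

Let $g=\psi(x_0,\cdot)$. Near $A=0$ we have $\nabla_A\ln g=i\bar\Pi-\Gamma A+O(|A|^2)$, where $\bar\Pi$ and $\Gamma$ are the mean and covariance of the probability density proportional to $\Psi(x_0,\cdot)$. In particular, $\Gamma$ is invertible. Eq.~(\ref{fibre}) becomes
\begin{align}
{\Delta_Ag\over g}+2i\beta\cdot\nabla_A\ln g-|\beta|^2={\cal P}_x(A),
\end{align}
and its terms of order zero and one in $A$ give
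\begin{align}
2V&=\Delta\ln h+|\nabla\ln h|^2-|\beta+\bar\Pi|^2+\text{constant},\label{V}\\
K_k\cdot\nabla\ln h&=(\Gamma\beta)_k+\text{constant}.\label{lin}
\end{align}
If all $K_k$ vanished then $\beta$ would be constant by Eq.~(\ref{lin}), and all $qF_k=\nabla\beta_k-K_k$ would vanish too. Thus some $w=K_k$ is non-zero, and $w\cdot\nabla\ln h$ is affine. Applying $(w\cdot\nabla)^2$ to Eq.~(\ref{V}) shows that $(w\cdot\nabla)^2V$ is constant. In one dimension $V$ is then quadratic. The same holds for a central potential, by restriction to the line through the origin along $w$.

Conversely, if $V$ is a confining quadratic then the ground state of Eq.~(\ref{HPi}) is a real Gaussian. Completing the square in $\Pi$ gives $\Psi=h(x)G(\Pi-\beta(x))$ with $\beta$ affine, so $\psi$ is a product in the gauge $\beta\cdot A$. For one mode this is the known JC gauge of a harmonic dipole \cite{rmp}.

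\begin{result}\label{r3}
In the EDA, with smooth $V$, any finite number of modes, and any non-zero coupling, a ground state can have ${\cal E}=0$ only if $(w\cdot\nabla)^2V$ is constant for some $w\neq0$. For a one-dimensional or centrally bound dipole, ${\cal E}=0$ if and only if $V$ is harmonic.
\end{result}

\subsection{Weak-coupling predictions}\label{weak}

\subsubsection{Finitely many modes}

To find the size of ${\cal E}$ in the ground state we write $V=V_0+q^2W$ and let $q\to0$ with $V_0$ and $W$ fixed. We assume that $H_m=p^2/2+V_0$ has an isolated non-degenerate lowest eigenvalue $E_m$, with eigenfunction $\phi>0$, and that $W$ is form-bounded relative to $H_m$. We also assume that $\nabla\ln\phi\in L^4(\phi^2dx)$, as holds for hydrogen and for quartic wells. Norms $\|\cdot\|_p$ and variances of functions of $x$ refer to the measure $\phi^2dx$.

The operator
\begin{align}
L=\phi^{-1}(H_m-E_m)\phi=-{1\over2}\Delta-\nabla\ln\phi\cdot\nabla
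\end{align}
generates a Markov semigroup. We use two standard consequences \cite{bh}. First, $\omega(L+\omega)^{-1}$ is a contraction on every $L^p$ for $\omega>0$. Second, $L(fg)=fLg+gLf-\nabla f\cdot\nabla g$ holds in $L^1$ whenever $f$ and $g$ are in the $L^2$ domain of $L$.

Let $\Omega(A)$ be the vacuum, $\Phi=\phi\,\Omega$, and ${\cal L}=L+\sum_k(\omega_kA_k\partial_{A_k}-\partial_{A_k}^2/2)$. Analytic perturbation theory for forms \cite{kato} gives the normalised ground state as
\begin{align}\label{exp}
\psi=(1+iq\Theta+q^2U)\Phi+O(q^3),
\end{align}
with the error measured in the form norm. Let $\sigma_k=F_k\cdot\nabla\ln\phi$. The first order equation is ${\cal L}\Theta=-\sum_kA_k\sigma_k$, so
\begin{align}\label{b}
\Theta=\sum_kb_k(x)A_k,\qquad b_k=-(L+\omega_k)^{-1}\sigma_k\in L^4 .
\end{align}
The function $U$ is real and obeys
\begin{align}\label{U}
{\cal L}U=E^{(2)}-W+\sum_{k,l}A_kA_l\Big[F_k\cdot\nabla b_l+\sigma_kb_l-{1\over2}F_k\cdot F_l\Big],
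\end{align}
where $E^{(2)}$ is the second order energy shift.

The entire first order correction is a phase, and it is removed by the gauge $\chi=q\Theta$. Indeed, $|e^{-it}(1+it)-1|\leq t^2/2$ and $\Theta^2\Phi$ is square-integrable, so dominated convergence gives, in norm,
\begin{align}\label{Rexp}
\psi_{q\Theta}=(1+q^2R)\Phi+o(q^2),\qquad|\psi|=(1+q^2R)\Phi+o(q^2),
\end{align}
where $R=U+\Theta^2/2$. The product rule gives ${\cal L}\Theta^2/2=\Theta{\cal L}\Theta-|\nabla\Theta|^2/2-\sum_kb_k^2/2$. Adding this to Eq.~(\ref{U}) we find
\begin{align}
{\cal L}R=E^{(2)}-W-{1\over2}\sum_kb_k^2-{1\over2}\sum_{k,l}A_kA_l\,J_k\cdot J_l,\qquad J_k:=\nabla b_k-F_k .
\end{align}
In terms of the normal-ordered products ${:}A_kA_l{:}=A_kA_l-\delta_{kl}/(2\omega_k)$ the solution is
\begin{align}
R&=r(x)-{1\over2}\sum_{k,l}\gamma_{kl}(x)\,{:}A_kA_l{:}\,,\qquad\gamma_{kl}=(L+\omega_k+\omega_l)^{-1}(J_k\cdot J_l),\label{R}\\
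Lr&=E^{(2)}-W-\sum_k\Big({b_k^2\over2}+{|J_k|^2\over4\omega_k}\Big).\label{r}
\end{align}

Near $\Phi$ the product vectors form a smooth manifold, whose tangent vectors at $\Phi$ are $f\otimes\Omega+\phi\otimes g$. The distance of $|\psi|$ from this manifold is therefore $q^2$ times the norm of the part of $R\Phi$ orthogonal to all such vectors, up to $o(q^2)$. That part is obtained by dropping $r$ and subtracting from each $\gamma_{kl}$ its mean. Wick's theorem then gives
\begin{align}\label{kappa}
{\cal E}=\kappa q^4+o(q^4),\qquad\kappa=\sum_{k,l}{{\rm Var}(\gamma_{kl})\over8\omega_k\omega_l}.
\end{align}
The coefficient vanishes if and only if every $J_k\cdot J_l$ is constant, which is the perturbative form of Eq.~(\ref{gram}). Under the hypotheses of Result \ref{r2} this is excluded by the argument of Sec.~\ref{beyond}, with the curl taken in the sense of distributions.

When $\kappa>0$ we can also determine the least von Neumann entropy. If ${\cal E}\leq1/2$, the spectrum of every $\rho_\chi$ is majorised by $(1-{\cal E},{\cal E})$. Hence $S(\chi)\geq s_2({\cal E})$, where $s_2$ is the binary entropy.

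In the minimal gauge the photonic state is $(1-{\cal E})\ket g\bra g+{\cal E}\varrho$, where $\varrho$ is a density operator with $\varrho\ket g=0$. Thus $S(\theta)=s_2({\cal E})-{\cal E}\,\tr(\varrho\ln\varrho)$. To bound the last term, note that Eqs.~(\ref{diam}) and (\ref{exp}) give
\begin{align}
\sqrt{2\omega_k}\,a_k|\psi|=q\,b_k\Phi\sin\theta+O(q^2).
\end{align}
Let $\xi=\psi-(1+iq\Theta)\Phi$, so that $\|\xi\|=O(q^2)$. Since $|\sin\theta|\leq\min(1,|\psi-\Phi|/\Phi)\leq|q\Theta|+(|\xi|/\Phi)^{1/2}$, we have
\begin{align}
\|b_k\Phi\sin\theta\|\leq|q|\,\|b_k\Theta\Phi\|+\left(\|b_k^2\Phi\|\,\|\xi\|\right)^{1/2}=O(q).
\end{align}
The mean photon number in the minimal gauge is therefore $O(q^4)$, and that of $\varrho$ is $O(1)$. For finitely many modes this bounds the entropy of $\varrho$, so $S(\theta)=s_2({\cal E})+O({\cal E})$.

\subsubsection{Hydrogen in free space}\label{hyd}

Consider spinless hydrogen coupled to all free-space modes below a fixed ultraviolet cut-off, with no infrared cut-off and no EDA. Hasler and Herbst \cite[Theorem 1]{hh} proved that, with the Coulomb potential held fixed, the ground state vector and energy are analytic in $q$ near $q=0$. Their normal ordering changes $H$ only by a constant.

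We use standing plane waves, read mode sums as integrals, and replace $\Omega^2dA$ by the Gaussian measure of the vacuum. Eq.~(\ref{E}) and the bound $S(\chi)\geq{\cal E}$ hold for any product measure. Analyticity supplies Eq.~(\ref{exp}) in the Hilbert space norm. Its coefficients satisfy the same equations weakly, and these determine them up to normalisation because the kernel of ${\cal L}$ consists of constants.

The derivation of Eq.~(\ref{kappa}) therefore carries over, provided that $\Theta^2\Phi$ remains square-integrable. To check this we use $L[F_k(0)\cdot x]=-F_k(0)\cdot\nabla\ln\phi$ to write
\begin{align}
(L+\omega_k)\left[b_k-F_k(0)\cdot x\right]=-[F_k(x)-F_k(0)]\cdot\nabla\ln\phi-\omega_kF_k(0)\cdot x .
\end{align}
For hydrogen $|\nabla\ln\phi|$ is constant, so the right-hand side is bounded by a constant times $\omega_k|x|$. The contraction property then bounds $\|b_k\|_4$ uniformly in $k$. By Wick's theorem and Minkowski's inequality,
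\begin{align}
\|\Theta^2\Phi\|\leq\sqrt3\sum_k{\|b_k\|_4^2\over2\omega_k}<\infty,
\end{align}
since $1/|{\bf k}|$ is locally integrable in three dimensions.

If $\kappa$ vanished, $J_k\cdot J_l$ would be constant for almost all pairs $(k,l)$. Integrating $J_k$ against four linearly independent real test functions would give four vector fields on $\mathbb R^3$ with a constant Gram matrix. The corresponding magnetic fields are linearly independent, and are analytic because they are band-limited. This is again excluded by Sec.~\ref{beyond}.

\begin{result}\label{r4}
At weak coupling the ground state has ${\cal E}=\kappa q^4+o(q^4)$, with $\kappa$ given by Eq.~(\ref{kappa}). The gauge $q\Theta$, which is linear in the field, attains this value to leading order. The coefficient is positive under the hypotheses of Result \ref{r2}, and for hydrogen in free space with an ultraviolet cut-off. For finitely many modes and $\kappa>0$,
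\begin{align}\label{Smin}
\inf_\chi S(\chi)=\kappa q^4\ln(q^{-4})\,[1+o(1)].
\end{align}
\end{result}

\section{Gauge-independent bounds in toy models}\label{toy}

\subsection{Motivation}

Two features of the numerical results of Ref.~\cite{srn} invite comparison with the above. For one dipole, light-matter entanglement is least near the JC gauge. For two dipoles at moderate coupling, interatomic entanglement is greatest near that same gauge. The second observation bears on the electromagnetic analogue of gravitationally induced entanglement, whose interpretation depends on the gauge \cite{fragkos}. We therefore ask how close the usual gauges come to the true extremes.

\subsection{One dipole and one mode}

\subsubsection{Model}

We take $n=M=1$, $W=0$, and a quartic double well $V_0$. The mode has frequency $\omega$ and volume $v$, and $qFx=d/\sqrt v$, where $d$ is the dipole moment. The gauges of Ref.~\cite{srn} are $\chi=\alpha qFxA$, with $\alpha=0$ and $\alpha=1$ giving the Coulomb and dipole gauges. For each excited level $j$, with transition energy $\omega_{j0}$ and real transition moment $d_{j0}$, we define
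\begin{align}
\eta_j={d_{j0}\over\sqrt{2\omega v}},\qquad\alpha_j={\omega_{j0}\over\omega+\omega_{j0}} .
\end{align}
Here $\eta_1$ is the usual dimensionless coupling and $\alpha_1$ specifies the usual JC gauge.

\subsubsection{Results and discussion}

By Result \ref{r3} the ground state is entangled in every gauge, at every non-zero coupling. This proves the non-vanishing observed numerically in Ref.~\cite{arwas}, and extends it from the $\alpha$-family to all gauges.

At weak coupling Eq.~(\ref{b}) reads $b=L(L+\omega)^{-1}Fx$, that is,
\begin{align}\label{btoy}
qb={1\over\sqrt v}\sum_{j\geq1}\alpha_jd_{j0}{\phi_j\over\phi},
\end{align}
where $\phi_j$ are the excited eigenfunctions. The gauge $q\Theta$ thus gives each transition its own JC parameter, which no single $\alpha$ can do. For fixed $\alpha$ the ground state is $[1+iq(b-\alpha Fx)A]\Phi+o(q)$, and so
\begin{align}\label{alpha}
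1-\Lambda_\alpha=\sum_{j\geq1}\eta_j^2(\alpha_j-\alpha)^2+o(q^2).
\end{align}
The term $j=1$ is the two-level result of Ref.~\cite{srn}. By contrast, Eq.~(\ref{kappa}) gives
\begin{align}\label{Etoy}
{\cal E}={q^4\over8\omega^2}\sum_{j\geq1}{\braket{\phi_j|J^2|\phi}^2\over(\omega_{j0}+2\omega)^2}+o(q^4),\qquad J=b'-F .
\end{align}

Either leading term can vanish only if $b$ is affine, so that $J$ is constant. In that case Eq.~(\ref{b}) becomes $J\phi'/\phi=\omega b$. The value $J=0$ would give $b=0$ and hence $F=0$, while $J\neq0$ makes $\phi$ Gaussian. Both leading terms are therefore positive for an anharmonic dipole. Every fixed $\alpha$ leaves entanglement of order $q^2$, while the minimum over all gauges is of order $q^4$.

The irreducible part is lost entirely in the two-level truncation. Consider the Rabi model
\begin{align}
H_{\rm R}=-{\omega_{10}\over2}\sigma^x+{1\over2}\Big(\Pi+{d_{10}\over\sqrt v}\sigma^z\Big)^2+{1\over2}\omega^2A^2,
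\end{align}
in which $\sigma^z=\pm1$ replaces the position. Its ground state $\Psi(\pm,\Pi)$ is positive and unique, so parity implies $\Psi(-,\Pi)=\Psi(+,-\Pi)$. Hence $\psi(-,A)=\psi(+,A)^*$ and $|\psi|$ is a product. Thus ${\cal E}=0$ at every coupling strength. The positive photon number found for this model in Ref.~\cite{dutta} is not accompanied by irreducible entanglement.

\subsection{Two dipoles}

The two-dipole model of Ref.~\cite{srn} has the form (\ref{H}), with $V_0$ a sum of two quartic double wells and $q^2W=-d_1d_2/v$. No second directional derivative of this potential is constant. By Result \ref{r3} the dipoles are therefore entangled with the mode in every gauge.

To discuss entanglement between the dipoles we consider, more generally, two distinguishable atoms with coordinates $x=(x_1,x_2)$ and any finite number of modes. We now allow only {\em additive} gauges $\chi=\chi_1(x_1,A)+\chi_2(x_2,A)$. These include all those generated by a function $\lambda({\bf r},A)$.

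We use the concurrence \cite{rungta}. For an unnormalised two-atom vector $u$ with coefficients $u_{ik}$ in a product basis it is
\begin{align}\label{conc1}
{\cal C}(u)=\|(1-{\cal X})\,u\otimes u\|=2\Big[\sum_{i<j,\,k<l}|u_{ik}u_{jl}-u_{il}u_{jk}|^2\Big]^{1/2},
\end{align}
where ${\cal X}$ exchanges the two copies of atom $1$. The first expression shows that
\begin{align}\label{lip}
|{\cal C}(u)-{\cal C}(u')|\leq2\|u-u'\|\left(\|u\|+\|u'\|\right).
\end{align}
For a mixed state, ${\cal C}(\rho)$ is the infimum of $\int{\cal C}(u)$ over discrete or continuous decompositions $\rho=\int\ket u\bra u$.

At fixed $A$ an additive gauge acts on $\psi_A=\psi(\cdot,A)$ as a product of single-atom unitaries. Decomposing $\rho_\chi$ according to the value of $A$ therefore gives, for any state and coupling,
\begin{align}\label{ceil}
{\cal C}(\rho_\chi)\leq{\cal C}_B:=\int dA\,{\cal C}(\psi_A).
\end{align}
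The gauge-invariant quantity ${\cal C}_B$ is the average concurrence left by a measurement of the magnetic field.

There is no corresponding positive lower bound. Approximate $\psi$ in norm by a unit vector that is constant in $x_1$ on each of finitely many cells, and zero elsewhere. For that vector, with these cells, the right-hand side of Eq.~(\ref{pinch}) is a countable mixture of product states. The dephasing gauges of Sec.~\ref{deph} thus bring $\rho_\chi$ arbitrarily close in trace norm to such a mixture. By Uhlmann's theorem the two states have nearby purifications. Expanding both in the ancillary basis that yields the product states, and using Eq.~(\ref{lip}), shows that ${\cal C}(\rho_\chi)$ is arbitrarily small.

It remains to show that Eq.~(\ref{ceil}) is sharp in the weakly coupled ground state, when $V_0$ is a sum of single-atom potentials. Then $b_k=b_k^{(1)}(x_1)+b_k^{(2)}(x_2)$, so $q\Theta$ is an additive gauge. Each $J_k\cdot J_l$, and hence each $\gamma_{kl}$, is also a sum of single-atom functions. Let $Q_i$ project onto the excited states of atom $i$. On functions multiplying $\phi$ it acts by subtracting the average over $x_i$. Eqs.~(\ref{R}) and (\ref{r}) give
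\begin{align}\label{T}
Q_1Q_2R=T:=-L^{-1}Q_1Q_2\Big[W+\sum_kb_k^{(1)}b_k^{(2)}\Big],
\end{align}
which does not depend on $A$. At each $A$, Eq.~(\ref{conc1}) gives $q^{-2}{\cal C}([1+q^2R]\phi)\to2\|T\|_2$. Eqs.~(\ref{Rexp}) and (\ref{lip}), with dominated convergence, then give ${\cal C}_B=2q^2\|T\|_2+o(q^2)$.

For a matching lower bound we label the atomic ground states by $0$ and keep only the terms $i=k=0$ in Eq.~(\ref{conc1}). This yields
\begin{align}
{\cal C}(u)\geq2|u_{00}|\,\|Q_1Q_2u\|-\braket{u|Q'|u},
\end{align}
where $Q'=Q_1+Q_2-2Q_1Q_2$ projects onto states with exactly one atom excited. Integrating over any decomposition of $\rho$ gives ${\cal C}(\rho)\geq2\|Q_1Q_2\rho\,\phi\|-\tr(Q'\rho)$. In the gauge $q\Theta$, Eq.~(\ref{Rexp}) makes the first term $2q^2\|T\|_2+o(q^2)$ and the second $O(q^4)$.

\begin{result}\label{r5}
For every pure state of two atoms and the field, the interatomic concurrence has infimum zero over additive gauges and never exceeds ${\cal C}_B$. In the weakly coupled ground state its supremum is $2q^2\|T\|_2+o(q^2)$. To leading order it is maximised by the same gauge $q\Theta$ that minimises light-matter entanglement.
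\end{result}

For the identical dipoles of Ref.~\cite{srn}, substituting Eq.~(\ref{btoy}) into Eq.~(\ref{T}) gives
\begin{align}
\sup_\chi{\cal C}(\rho_\chi)=4\omega\Bigg[\sum_{j,l\geq1}{\eta_j^2\eta_l^2(1-\alpha_j\alpha_l)^2\over(\omega_{j0}+\omega_{l0})^2}\Bigg]^{1/2}+o(q^2).
\end{align}
If only one resonant transition is retained this equals $3\eta_1^2/2$, and $q\Theta$ reduces to the JC gauge. This agrees with the location of the maximum found numerically in Ref.~\cite{srn}, where the negativity was used.

\section{Conclusions}\label{conc}

The gauge relativity of entanglement has absolute limits. Light-matter entanglement can be increased without bound by a change of gauge, but it cannot be reduced below the amount fixed by correlations between the positions of the charges and the magnetic field. We have proved that this amount is non-zero in every bound eigenstate once the modes outnumber the material coordinates. Within the EDA, among one-dimensional and centrally bound dipoles, only the harmonic dipole has a ground state that can be disentangled.

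At weak coupling, a gauge that gives each transition its own JC parameter removes all single-photon dressing. What remains is a position-dependent squeezing of the field, which produces entanglement of fourth order in the coupling. The same gauge maximises interatomic concurrence to leading order.

Our treatment is restricted to spinless non-relativistic charges. For a continuum of modes we have established ${\cal E}>0$ only for the hydrogen ground state at sufficiently weak coupling. Finally, while the minimal gauge is exactly optimal for the integer R\'enyi entropies $S_s$ with $s\geq2$, we have shown it to be optimal for the von Neumann entropy only asymptotically.

\end{document}
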